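\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Hp}{H_{\mathrm p}}
\newcommand{\He}{H_{\mathrm{eff}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The Range of Validity of Quasi-static Dynamics\\
in Nonrelativistic Quantum Electrodynamics}
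\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ unconfined charges with spin $1/2$, masses of order $\ep^{-2}$
and bounded energy, coupled to the quantized Maxwell field without infrared
cutoff and observed at time $t/\ep$.

For any fixed number of photons, the Darwin Hamiltonian describes the
particles up to an error $O(\ep^2|t|+\ep^2\log\ep^{-1})$, and both terms are
optimal. No master equation can do better uniformly in the initial state. For
two opposite charges spread over a distance of order $\ep^{-3}$, every
bounded semigroup makes an error of order one at a time $t$ of order
$\ep^{-2}$, because the recoil remembers the emitted photon.

The length $\ep^{-3}$ is the threshold. For any $N$, any $\delta>0$, and
particles that start without photons within a distance $\ep^{-3+\delta}$, we
derive a master equation valid in trace norm up to $t=\ep^{-3+\delta}$. This
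falls short of the radiation damping time by an arbitrarily small power. An
explicit Lindblad equation holds up to $t=\ep^{-7/3+\delta}$.
\end{abstract}

\section{Introduction}

Slow charges are usually described by an equation in which the radiation
field no longer appears. Since accelerated charges radiate, such a description
has limited accuracy and a limited lifetime. We study both in the
Pauli--Fierz model with heavy particles, in the form considered by Tenuta
\cite{T}; see \cite{Sp} for background.

The Hilbert space is $\cH=\cH_{\mathrm p}\otimes\cF$. Here
$\cH_{\mathrm p}=L^2(\mathbb R^3;\mathbb C^2)^{\otimes N}$, and $\cF$ is the
photon Fock space, with vacuum $\Omega$, number operator $\cN$, sector
projections $Q_M$ and field energy $\Hf$. The masses are $\ep^{-2}m_j$, the
charges are $e_j$, and $\hbar=c=1$. Put
\[
\hat p_j=-i\ep\nabla_j,\quad u_j=\frac{\hat p_j}{m_j},\quad
\hat\varphi=(2\pi)^{-3/2}1_{|k|\le\Lambda},\quad
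f(k,\lambda)=\frac{\hat\varphi(k)\,\mathbf e_\lambda(\hat k)}{\sqrt{2|k|}},
\]
where $\hat k=k/|k|$ and the $\mathbf e_\lambda$ are real transverse
polarization vectors. Integrals $\int dk$ include the sum over $\lambda$. For
a form factor $g$ write $g_j=e^{-ik\cdot x_j}g$. Then $A(x_j)=a^*(f_j)+a(f_j)$
and $B=\nabla\times A$. The Hamiltonian is
\begin{gather*}
H=\Hp+\Hf+W_1+W_\sigma+W_2,\qquad \Hp=H_{\rm kin}+V,\\
H_{\rm kin}=\sum_j\frac{\hat p_j^2}{2m_j},\qquad
V=\frac12\sum_{j,l}e_je_l\int\frac{|\hat\varphi|^2}{|k|^2}
e^{ik\cdot(x_j-x_l)}d^3k,\\
W_1=-\ep\sum_je_ju_j\cdot A(x_j),\qquad
W_\sigma=-\ep^2\sum_j\frac{e_j}{2m_j}\sigma_j\cdot B(x_j),\\
W_2=\ep^2\sum_j\frac{e_j^2}{2m_j}:\!A(x_j)^2\!:\;.
\end{gather*}
We write $H_0=H_{\rm kin}+\Hf$, $U(s)=e^{-isH}$, $t=\ep s$ and
$\ell=\log\ep^{-1}$. Throughout, $\ep$ is sufficiently small. Constants may
depend on the model and on parameters declared fixed. They never depend on
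$\ep$, $t$ or the state.

\subsection{The Darwin dynamics}

The Darwin Hamiltonian is
\[
\He=\Hp-\ep^2\int\frac{\cI(k)^*\cI(k)}{|k|}\,dk,\qquad
\cI(k)=\sum_je_je^{-ik\cdot x_j}f(k)\cdot u_j .
\]
Let $\cU^{\rm eff}_t\rho=e^{-it\He/\ep}\rho\,e^{it\He/\ep}$. The main theorem
of \cite{T} concerns dressed states with $M$ photons and bounded energy, where
the dressing has an infrared cutoff $\sigma\ll\ep^4$. In the form given in the
introduction of that paper, it says that $\cU_t^{\rm eff}$ describes the
particles up to an error
\begin{equation}\label{old}
O(\ep^{3/2}|t|)(1-\delta_{M0})+O\big(\ep^2(|t|+t^2)\log\sigma^{-1}\big).
\end{equation}
This bound becomes void before $t=\ep^{-1}$, the time at which the Darwin term
acquires an effect of order one. Our first result removes the terms $\ep^{3/2}$
and $t^2$, and it refers to no particular dressing.

\begin{theorem}\label{darwin}
Fix $M$ and $E$. Let $\varrho$ be a density matrix on $\cH$ supported in
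$\{H\le E\}$ or in $\{H_0\le E\}$, and let
$\varrho(t)=U(t/\ep)\varrho\,U(t/\ep)^*$. For all $t\in\mathbb R$,
\[
\big\|\Tr_\cF\varrho(t)-\cU_t^{\rm eff}\Tr_\cF\varrho\big\|_1
\le C\big(\ep^2|t|+\ep^2\ell+\Tr\varrho(1-Q_M)\big).
\]
\end{theorem}

For the dressed states of \cite{T} this gives $O(\ep^2(|t|+\log\sigma^{-1}))$
in place of \eqref{old}; see Remark~\ref{dressedstates}.

\subsection{Beyond the Darwin dynamics}

By Larmor's formula one expects photons of energy of order $\ep$, emitted at a
rate of order $\ep^2$ in the time $t$. Radiation damping should then become
visible at $t\sim\ep^{-3}$. It is natural to hope that adding a dissipative
term extends Theorem~\ref{darwin} to such times. We show that this is false.
Define
\[
\cE_t\rho=\Tr_\cF\big[U(t/\ep)\,(\rho\otimes|\Omega\rangle\langle\Omega|)\,
U(t/\ep)^*\big].
\]
Let $\cS(E,R)$ be the set of density matrices on $\cH_{\mathrm p}$ that are
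supported in $\{H_{\rm kin}\le E\}$ and satisfy $\Tr\rho|x|^2\le R^2$.

\begin{theorem}\label{nogo}
Let $N=2$ and $e_1e_2<0$. There are $E,c,C>0$ such that the following holds,
with suprema over $\rho\in\cS(E,Ct/\ep)$.
\begin{enumerate}
\item[(a)] For $1\le t\le c\ep^{-2}$,
\[
\sup_\rho\|\cE_t\rho-\cU_t^{\rm eff}\rho\|_1\ge c\,\ep^2(t+\ell).
\]
\item[(b)] For $C\ell\le t\le c\ep^{-2}$ and every linear map $\cM$ of norm at
most $2$ on the trace class of $\cH_{\mathrm p}$,
\[
\sup_\rho\,\max_{n=1,2}\|\cE_{nt}\rho-\cM^n\rho\|_1\ge c\,\ep^2t .
\]
\end{enumerate}
\end{theorem}

The map $\cM$ may depend on $\ep$ and $t$, and it need not be positive. In
particular, no Lindblad equation improves on the order of the Darwin error
uniformly in the initial state.

The mechanism is simple. A wave packet of size $R$ has a momentum defined to
within $1/R$. Its recoil records the energy of an emitted photon with that
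precision, so the particles retain a memory for a time $s\sim R$. This memory
matters when $R$ reaches the time $s\sim\ep^{-3}$ between emissions. For
smaller $R$ a master equation does hold.

\begin{theorem}\label{master}
Let $N$ and the charges be arbitrary. Fix $E$, $0<\delta<1$ and
$0<\gamma<\delta/2$. There are bounded operators $\cL$ and $\cL'$ on the trace
class of $\cH_{\mathrm p}$ such that the following holds for all $R$, all
$\rho\in\cS(E,R)$ and $0\le t\le\ep^{-3+\delta}$.
\begin{enumerate}
\item[(a)] The semigroup $e^{s\cL}$ preserves the trace, has norm at most
$1+C\ep^{2\gamma}$ for all $s\ge0$, and
\[
\|\cE_t\rho-e^{t\cL/\ep}\rho\|_1\le C\big(\ep^\gamma+\ep^{3-\delta}R\big).
\]
\item[(b)] The generator $\cL'$ is the explicit Lindblad operator
\eqref{lindblad}, and
\[
\|\cE_t\rho-e^{t\cL'/\ep}\rho\|_1
\le C\big(\ep^\gamma(1+\ep^2t)+\ep^{3-\delta}R\big).
\]
\end{enumerate}
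\end{theorem}

\begin{remark}
The error in (a) tends to zero whenever $R,t\le\ep^{-a}$ with $a<3$. By
Theorem~\ref{nogo}(b), the exponent $3$ for $R$ cannot be increased. The error
in (b) tends to zero for $t=O(\ep^{-2})$ and the same $R$, and also for
$R,t\le\ep^{-a}$ with $a<7/3$. The particles need not be bound: they may
scatter, be captured, or split into clusters. By unitarity,
Theorem~\ref{master} also applies to the dressed vacuum of \cite{T}, with an
extra error $O(\ep\sqrt{\log\sigma^{-1}})$.
\end{remark}

\begin{remark}
We do not reach the damping time $t\sim\ep^{-3}$ itself, and we do not know
whether localized states obey a master equation there. The generator $\cL$
comes from a convergent iteration and is not claimed to have Lindblad form.
The exponent $7/3$ is not claimed to be optimal.
\end{remark}

The closest earlier results are \cite{T} and, for the Nelson model,
\cite{Te,TT}. The classical Darwin approximation is derived in \cite{KS}.
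Effective unitary dynamics of a single particle are obtained in
\cite{BCFFS,CM}. Our dressing is the first order one of \cite{T,TT}, with a
regularized denominator like the one that appears in \cite{CM}. Our flux
estimate uses Kato's positive commutator method \cite{Ka}. The fact that
photons outrun the particles is also the basis of \cite{FGS}.

Rigorous master equations go back to Davies \cite{Da}. The quantitative
results \cite{ML,NR,AN} assume bounded couplings and bath correlations with a
finite memory time. They do not apply directly here, since the charges can be
arbitrarily far apart and their fields are retarded. We do borrow several ideas
from this area. Revivals as a sign of memory are familiar from \cite{BLP}.
Fixed point equations for a generator appear in \cite{NBW,MB}. The coarse
grained Lindblad operator and its justification by time averaging come from
\cite{SB,ML}.

Section~\ref{prelim} contains the energy and flux estimates.
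Sections~\ref{dressing} and~\ref{dressed} treat the dressing operator and the
dressed Hamiltonian. The three theorems are proved in
Section~\ref{effective}.

\section{Preliminary facts}\label{prelim}

All times $s$ below are at most $\ep^{-4}$. We call an error
\emph{negligible} if it is $O(\ep^n)$, where $n$ can be made as large as we
wish by a fixed choice of auxiliary cutoffs and expansion orders. Negligible
terms are omitted from estimates.

\subsection{Form factors and field operators}

Put $\omega=|k|$ and $\Sigma=S^2\times\{1,2\}$. The map $g\mapsto\omega g$
identifies the one-photon space with $L^2(\mathbb R_+\times\Sigma)$. We regard
this as a subspace of $\mathfrak h=L^2(\mathbb R\times\Sigma)$. Let $y$ be the
Fourier variable with $\omega=-i\partial_y$. Free photons then move to the
right with unit speed, and $e^{-ik\cdot x_j}$ translates $y$ by
$\hat k\cdot x_j$.

All our form factors, or their components, are finite sums of terms with
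$\omega g=\Gamma(\hat k,\lambda)\mu(\omega)$ and $\Gamma$ bounded. We call
$\mu$ the \emph{profile}. Fix $\chi\in C_0^\infty(-1,1)$ equal to $1$ near
$0$, and set
\[
z=\frac f{\omega+\ep},\qquad
z^\flat=\big(\chi(\omega/\Lambda)-\chi(\omega/\ep^2)\big)z .
\]
Their profiles are $\mu_z=\omega^{1/2}(\omega+\ep)^{-1}1_{[0,\Lambda]}$ and a
smooth function $\mu^\flat$.

A profile, and the corresponding form factor, is \emph{regular} if
\[
|\mu|\le C\mu_z,\qquad \|\mu\|_{BV}+\|\mu\mu_z\|_{BV}\le C .
\]
Then $|\mu|\le C\min(\mu_z,1/\mu_z)$ on $(0,\Lambda]$, which gives
$\|\omega^{-1/2}\mu\|_2\le C$. The standard field bounds therefore yield
$\|a^\#(g_j)(\Hf+1)^{-1/2}\|\le C$. The form factors $f$, $\ep z$,
$\ep z^\flat$, $kz$ and $z-z^\flat$ are regular. Multiplication by a component
of $k$ preserves regularity.

For a profile $\mu$ with inverse Fourier transform $\check\mu(y)$, define
\[
[\mu]=\inf\Big\{\sum_{c\in\mathbb Z}\|\mu_1\|_{L^2(c,c+1)}+\ep^{-2}\|\mu_2\|_2:
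\ \check\mu=\mu_1+\mu_2\Big\}.
\]
For regular $\mu,\mu'$ we have
\begin{equation}\label{profiles}
[\mu]+[\mu\mu']+[\mu\mu^\flat]\le C\ell,\qquad
[\mu^\flat]\le C\ep^{-1/2},\qquad [(\mu^\flat)^2]\le C\ep^{-1}.
\end{equation}
Indeed, the first three functions have bounded variation and bounded support.
Their transforms are thus $O(\langle y\rangle^{-1})$, and we split at
$|y|=\ep^{-4}$. For the last two, use a smooth dyadic partition. The piece of
$\mu^\flat$ at $\omega\sim\omega_0$ has a transform bounded by
\begin{equation}\label{dyadic}
C_n\frac{\omega_0^{1/2}}{\omega_0+\ep}\,\omega_0\langle\omega_0y\rangle^{-n},
\qquad c\ep^2\le\omega_0\le\Lambda .
\end{equation}
For $(\mu^\flat)^2$ the fraction is squared. Summing over dyadic $\omega_0$
proves \eqref{profiles}.

A \emph{coefficient} is a function of $x$ that is the Fourier transform of a
measure with uniformly bounded support and total variation. The potential $V$
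is an example. Let $\cA$ consist of the sums of products, with bounded length
and number of terms, of the following generators: coefficients, Pauli
matrices, components of $\hat p$, and $a^\#(g_j)$ with $g$ regular. The
commutator of two generators lies in $\cA$. Hence each element of $\cA$ is a
sum of \emph{monomials} $a^*\cdots a^*\,X\,a\cdots a$, where $X\in\cA$ acts on
the particles only. The \emph{degree} of a monomial is its number of field
operators.

\subsection{States of bounded energy}

Let $D=H_0+c_1$, where $c_1$ is a large constant.

\begin{lemma}\label{energy}
Let $L=H$ or $L=\He+\Hf$. There is $c_0>0$ such that, for integers
$0\le n\le c_0\ell$,
\[
2^{-n}\|D^n\Psi\|\le\|(L+c_1)^n\Psi\|\le2^n\|D^n\Psi\| .
\]
\end{lemma}

\begin{proof}
Conjugation by $e^{i\xi\cdot x}$ with bounded $\xi$ changes $D$ into a
commuting operator that lies between $(1\pm C\ep)D$. Thus a coefficient $b$
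satisfies $\|D^nbD^{-n}\|\le C(1+C\ep)^n$.

An unbounded generator $X$ is $D^{1/2}$-bounded, and it connects only spectral
values of $D$ whose ratio is bounded. A dyadic decomposition gives
$\|D^nXD^{-n-1/2}\|\le C^{n+1}$ for all real $n\ge0$.

Now $L-H_0=V+\ep X$, where each term of $X\in\cA$ has at most two unbounded
generators. Therefore
\[
\|D^n(L-H_0)D^{-n-1}\|\le C(1+C\ep)^n/c_1+\ep C^{n+1}\le\tfrac12
\]
if $c_1$ is large and $c_0$ is small. So $L+c_1$ is self-adjoint, positive,
and an isomorphism from the domain of $D^{n+1}$ onto that of $D^n$. Its lower
and upper bounds are $1/2$ and $3/2$. Induction finishes the proof.
\end{proof}

We call an $\ep$-dependent vector \emph{tame} if
$\|D^{\lfloor c\ell\rfloor}\Psi\|\le\ep^{-C}$ for some fixed $c,C>0$. Unit
vectors with $H\le E$ or $H_0\le E$ are tame. By Lemma~\ref{energy} and its
proof, tameness is preserved by $\cA$, $\Hf$, $Q_n$ and factors $\ep^{-C}$. It
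is also preserved, uniformly in $s$, by $U(s)$ and by
\[
U_{\rm D}(s)=e^{-is(\He+\Hf)} .
\]
For tame $\Psi$ and fixed $d$,
\[
\|D^d1(D>E')\Psi\|\le (E')^{d-\lfloor c\ell\rfloor}\ep^{-C},
\]
which is negligible when the constant $E'$ is large. Consequently, for
$X\in\cA$ and tame $\Psi$, up to negligible errors,
\begin{equation}\label{tame}
\|X\Psi\|\le C\|\Psi\|,\qquad X\Psi=X^\zeta\Psi,\qquad
X^\zeta:=\zeta(\hat p)X\zeta(\hat p).
\end{equation}
Here $\zeta\in C_0^\infty(\mathbb R^{3N};[0,1])$ equals $1$ on a sufficiently
large fixed ball.

\subsection{A flux estimate}

Let $1\le\tau\le\ep^{-4}$. Norms $L^p_s$ refer to $0\le s\le\tau$. Let
$\mathcal K$ be $\cH_{\mathrm p}$ or $\cH$. For
$\Xi(s)\in\mathfrak h^{\otimes n}\otimes\mathcal K$ set
\[
\|\Xi\|_*=\|\Xi\|_{L^\infty_s}+\sup_{i,j,c}
\big\|\langle y_i-\hat k_i\cdot x_j-c\rangle^{-1}\Xi\big\|_{L^2_s}.
\]
A \emph{contraction} $B$ with profile $\mu$ takes the scalar product, in one
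of the $n$ photon variables, with some $g_j$, where $g$ has profile $\mu$. On
the $n$-photon sector, $a(g_j)$ is $\sqrt n$ times a contraction. Likewise
$a^*(g_j)$ is a normalized sum of adjoints of contractions.

\begin{lemma}\label{flux}
(a) $\|B\Xi\|_{L^2_s}\le C[\mu]\,\|\Xi\|_*$.

(b) Let $L$ be symmetric on $\mathcal K$ and a finite sum of terms
$\zeta_1(\hat p)\,b\,\zeta_2(\hat p)$. Each $\zeta_i$ is $1$ or a fixed
function in $C_0^\infty$, and $b$ commutes with functions of $x$. Assume one
of the following.
\begin{enumerate}
\item[(i)] $\mathcal K=\cH_{\mathrm p}$ and $\|b\|\le C$.
\item[(ii)] $\mathcal K=\cH$, $\|b(\Hf+1)^{-d}\|\le C$ for some $d$, and
$\|(\Hf+1)^{q}\Xi(s)\|\le C_q\ep^{-C}$ for every fixed $q$.
\end{enumerate}
If the $B_\alpha$ are finitely many contractions with profiles $\mu_\alpha$
and
\[
i\partial_s\Xi=(\omega_1+\dots+\omega_n+L)\Xi+F+\sum_\alpha B_\alpha^*F_\alpha,
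\]
then
\begin{equation}\label{fluxbound}
\|\Xi\|_*\le C_n\Big(\|\Xi(0)\|+\|F\|_{L^1_s}
+\sum_\alpha[\mu_\alpha]\|F_\alpha\|_{L^2_s}\Big).
\end{equation}
In case (ii) this holds up to a negligible error.
\end{lemma}

\begin{proof}
(a) Split $\check\mu=\mu_1+\mu_2$. For $\mu_1$, apply Cauchy--Schwarz on each
interval $c<y_i-\hat k_i\cdot x_j<c+1$ and sum over $c$. The part $\mu_2$
contributes at most $C\|\mu_2\|_2\tau^{1/2}\|\Xi\|_{L_s^\infty}$.

(b) Put $\beta=\arctan(y_i-\hat k_i\cdot x_j-c)$ and
$w=\langle y_i-\hat k_i\cdot x_j-c\rangle^{-1}$. Then $i[\omega_i,\beta]=w^2$.
Write $\zeta_1,\zeta_2$ as superpositions of the operators
$e^{i\xi\cdot\hat p}$, which translate $x$ by $\ep\xi$. The inequality
\[
|\arctan a-\arctan a'|\le
C|a-a'|\langle a-a'\rangle^2\langle a\rangle^{-1}\langle a'\rangle^{-1}
\]
shows that
\[
[e^{i\xi\cdot\hat p}\,b\,e^{i\xi'\cdot\hat p},\beta]
=w\,e^{i\xi\cdot\hat p}\,b\,\beta'\,e^{i\xi'\cdot\hat p}\,w ,
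\]
where $\beta'$ is a multiplication operator with
$|\beta'|\le C\ep\langle\xi\rangle^3\langle\xi'\rangle^3$. Hence
\[
|\langle\Xi,[L,\beta]\Xi\rangle|\le C\ep\|w\Xi\|\,\|(\Hf+1)^dw\Xi\|,
\]
with $d=0$ in case (i). In case (ii), split the spectrum at
$(\Hf+1)^d=\ep^{-1/2}$; the upper part is negligible. In both cases the
commutator is at most $\frac12\|w\Xi\|^2$.

Let $\mathsf d$ be the bracket in \eqref{fluxbound}. Since
$\|\beta\Xi\|_*\le2\|\Xi\|_*$, part (a) shows that the source paired with
$\Xi$ or $\beta\Xi$ has time integral at most $C\mathsf d\|\Xi\|_*$.
Integrating the derivatives of $\|\Xi\|^2$ and $\langle\Xi,\beta\Xi\rangle$
gives
\[
\|\Xi\|^2_{L^\infty_s}\le\mathsf d^2+C\mathsf d\|\Xi\|_*,\qquad
\tfrac12\|w\Xi\|_{L^2_s}^2\le\pi\|\Xi\|^2_{L_s^\infty}+C\mathsf d\|\Xi\|_* .
\]
Take the supremum over $i,j,c$. As $\|\Xi\|_*$ is finite, \eqref{fluxbound}
follows.
\end{proof}

By \eqref{tame}, Lemma~\ref{flux}(b) applies to tame solutions, up to
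negligible errors, for every symmetric $L$ in $\Hf+\cA$. The same is true for
$L=\He$ on $\cH_{\mathrm p}$.

\section{The dressing operator}\label{dressing}

Define the antisymmetric operator
\[
S=-\ep\sum_je_j\,u_j\cdot\big(a^*(z_j)-a(z_j)\big)
=-\ep\int\frac{\cI(k)a^*(k)-\cI(k)^*a(k)}{|k|+\ep}\,dk .
\]
The order of the factors is immaterial because $z$ is transverse. We have
$S\in\cA$. Since $\int\mu_z^2/\omega\le\ep^{-1}$ and $\int\mu_z^2\le C\ell$,
tame vectors satisfy
\begin{equation}\label{Sbound}
\|S\Psi\|\le C\ep^{1/2}\|\Psi\|,\qquad
\|SQ_n\Psi\|\le C_n\ep\ell^{1/2}\|Q_n\Psi\| .
\end{equation}
Moreover,
\begin{equation}\label{gain}
[S,\cA]\subset\ep\cA .
\end{equation}
Indeed, a commutator with $\hat p$ gains a factor $\ep$. The contraction of
$\ep z$ with a regular form factor is $\ep$ times a coefficient, because
$\mu\mu_z$ is bounded.

For a large fixed $n_J$ put
\[
J=\sum_{n\le n_J}\frac{S^n}{n!},\qquad H'=\sum_{n\le n_J}\frac{\ad_S^nH}{n!}.
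\]
Every term of $J^*J-1$ and of $JH-H'J$ contains more than $n_J$ factors $S$.
By \eqref{Sbound}, both operators are negligible on tame vectors, also after
multiplication by a fixed power of $D$. For tame $\Psi$, the vector
$\Psi'(s)=JU(s)\Psi$ is therefore tame and satisfies, up to negligible errors,
\begin{equation}\label{dressedeq}
i\partial_s\Psi'=H'\Psi',\qquad U(s)\Psi=J^*\Psi'(s).
\end{equation}
The operator $H'$ is symmetric. We shall not need it to be self-adjoint.

\section{The dressed Hamiltonian}\label{dressed}

Let $b_j=-\nabla_jV/m_j$ be the acceleration, and let
$\langle\cdot\rangle_\Omega$ denote the partial expectation in the vacuum.
Define
\begin{gather*}
K=\big\langle H+[S,H]+\tfrac12[S,[S,H]]\big\rangle_\Omega,\\
G(k)=-\ep^2\sum_je_je^{-ik\cdot x_j}z^\flat(k)\cdot(u_j+ib_j),\\
W_{\rm d}=\int\big(G(k)a^*(k)+G(k)^*a(k)\big)dk .
\end{gather*}

\begin{proposition}\label{normal}
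There are particle operators $X_1,X_2\in\cA$ and a sum $\cR\in\cA$ of
monomials of positive degree such that
\[
H'=K+\Hf+W_{\rm d}+\ep^2\cR+\ep^4X_1,\qquad K=\He+\ep^3X_2 .
\]
\end{proposition}

\begin{proof}
Use $\omega z=f-\ep z$ and $[u_j,V]=i\ep b_j$. They give
\[
W_1+[S,\Hf+V]=-\ep^2\sum_je_j
\big(a^*(z_j)\cdot(u_j+ib_j)+(u_j-ib_j)\cdot a(z_j)\big).
\]
This lies in $\ep\cA$. It differs from $W_{\rm d}$ by an element of
$\ep^2\cA$, since $z-z^\flat$ is regular. Also $[S,H_{\rm kin}]\in\ep^2\cA$,
since $kz$ is regular. Further, $W_1\in\ep\cA$ and $W_\sigma,W_2\in\ep^2\cA$.
By \eqref{gain} we obtain $\ad_S^nH\in\ep^n\cA$ for $n\ge1$, and
\[
H'\in\Hp+\Hf+W_{\rm d}+\ep^2\cA .
\]
Normal order this expression. The part of degree zero is
$\langle H'\rangle_\Omega$. Terms with an odd number of field operators have
vanishing expectation. In particular
$\langle\ad_S^3(\Hp+\Hf)\rangle_\Omega=0$, so
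$\langle H'\rangle_\Omega-K\in\ep^4\cA$.

It remains to compute $K$ modulo $\ep^3\cA$. By \eqref{gain} and parity, only
three terms besides $\Hp$ can contribute. Two of them give
\[
\big\langle[S,W_1]+\tfrac12\ad_S^2\Hf\big\rangle_\Omega
=-\ep^2\int\cI^*\cI\Big(\frac1\omega-\frac{\ep^2}{\omega(\omega+\ep)^2}\Big)dk .
\]
This is the Darwin term plus an element of $\ep^3\cA$, because
$\int_0^\Lambda(\omega+\ep)^{-2}d\omega\le\ep^{-1}$. The third is
\[
\tfrac12\langle\ad_S^2V\rangle_\Omega
=\frac{\ep^2}2\int\frac{\cI^*[V,\cI]+[\cI^*,V]\cI}{(\omega+\ep)^2}dk
=\frac{\ep^2}2\int\frac{[\cI^*,[V,\cI]]}{(\omega+\ep)^2}dk .
\]
In the last step we substituted $k\to-k$ in the second summand; the sum
$\sum_\lambda f\otimes f$ is even. Each commutator gains a factor $\ep$, so
this term lies in $\ep^4\ell\cA\subset\ep^3\cA$.
\end{proof}

The next estimate controls the field at the particles for the full evolution.

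\begin{proposition}\label{local}
Let $\Psi$ be tame with $\|\Psi\|\le1$, and put
$\mathsf n=\|\cN^{1/2}J\Psi\|$. For regular $g$,
\begin{align}
\|a(g_j)\Psi'\|_{L^2_s}&\le C\big(\mathsf n+\ep^2\ell\,\tau^{1/2}\big),
\label{loc1}\\
\|a(z^\flat_j)\Psi'\|_{L^2_s}&\le C\big(\ep^{-1/2}\mathsf n+\ep\,\tau^{1/2}\big).
\label{loc2}
\end{align}
\end{proposition}

\begin{proof}
Let $\mu$ be the profile of $g$, or $\mu=\mu^\flat$. Consider
$\Xi(s;k)=\overline{\mu(\omega)}\,a(k)\Psi'(s)$ as a vector in
$\mathfrak h\otimes\cH$. Since $|\mu|\le C\ep^{-1}\omega^{1/2}$, this vector is
tame, and the error in \eqref{dressedeq} remains negligible. By
Proposition~\ref{normal} and the canonical commutation relations,
\[
i\partial_s\Xi=(\omega+H')\Xi+\ep^2\sum_\alpha B_\alpha^*X_\alpha\Psi' ,
\qquad X_\alpha\in\cA .
\]
Here $B_\alpha$ has profile $\bar\mu\mu_\alpha$, where $\mu_\alpha$ is regular
or equals $\mu^\flat$. Lemma~\ref{flux}(b) gives
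\[
\|\Xi\|_*\le C\Big(\|\mu\|_\infty\mathsf n
+\ep^2\tau^{1/2}\max_\alpha[\bar\mu\mu_\alpha]\Big).
\]
The vector to be estimated is a contraction of $\Xi$, whose profile is a fixed
function in $C_0^\infty$ equal to $1$ on $[0,\Lambda]$. Now apply
Lemma~\ref{flux}(a) and \eqref{profiles}.
\end{proof}

\section{The effective dynamics}\label{effective}

\subsection{The Darwin approximation and the radiated piece}

For $1\le\tau\le2\ep^{-3}$ put
\[
\eta^2=\ep^3\tau+\ep^2\ell,\qquad \eta'=\eta^2+\ep^{1/2}\ell\,\eta .
\]

\begin{proposition}\label{sector}
Let $\Psi=Q_M\Psi$ be a tame unit vector, and let
$\Psi_{\rm D}(s)=U_{\rm D}(s)\Psi$. For $|s|\le\tau$,
\begin{equation}\label{diag}
\|Q_MU(s)\Psi-\Psi_{\rm D}(s)\|\le C\eta^2 .
\end{equation}
If $M=0$, then
\begin{equation}\label{rad}
U(s)\Psi=\Psi_{\rm D}(s)+\Psi_1(s)+[U_{\rm D}(s),S]\Psi+O(\eta'),
\end{equation}
where $\Psi_1(s)=-i\int_0^sU_{\rm D}(s-s')W_{\rm d}\Psi_{\rm D}(s')\,ds'$.
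\end{proposition}

\begin{proof}
We take $s\ge0$. Negative times are treated in the same way, with the sign of
the commutator argument in Lemma~\ref{flux} reversed. Set
$d_n=\|Q_n(\Psi'-\Psi_{\rm D})\|_*$. Apply Lemma~\ref{flux}(b) in sector $n$
with $L=\He$. The source is $Q_n(W_{\rm d}+\ep^2\cR)\Psi'$, plus a term of
$L^1_s$ norm $O(\ep^3\tau)$.

Every monomial in this source has one of the forms
\[
\ep^2a^*(g_j)X\qquad\text{or}\qquad\ep^2Xa(g_j),
\]
where $X\in\cA$ and the profile of $g$ satisfies $[\mu]\le C\ep^{-1/2}$. The
first form contributes at most $C\ep^2[\mu]\tau^{1/2}\le C\eta$. We put the
second form into $F$. It contributes at most
$C\ep^2\tau^{1/2}\|a(g_j)\Psi'\|_{L^2_s}\le C\eta$, by
Proposition~\ref{local}. The initial value is $O(\ep\ell^{1/2})$ by
\eqref{Sbound}. Thus $d_n\le C_n\eta$ for every fixed $n$.

Repeat the argument with this information. A monomial acting on a sector
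$n'\ne M$ now contributes at most
\begin{equation}\label{second}
C\ep^2[\mu]\tau^{1/2}d_{n'}\le C\eta\,d_{n'}\le C\eta^2 .
\end{equation}
For the second form we used Lemma~\ref{flux}(a). A monomial that maps sector
$M$ to itself has the form $\ep^2a^*(g_j)Xa(g'_l)$ with $g,g'$ regular. By
\eqref{profiles} and \eqref{loc1}, it contributes at most
$C\ep^2\ell\|a(g'_l)\Psi'\|_{L^2_s}\le C\ep^2\ell$. Also
$\|Q_M(J-1)\Psi\|\le C\ep^2\ell$. Hence $d_M\le C\eta^2$. Finally,
\[
Q_MJ^*\Psi'=Q_M\Psi'-Q_MS(Q_{M-1}+Q_{M+1})\Psi'+O(\ep^2\ell).
\]
The middle term is $O(\ep\ell^{1/2}\eta)$. This proves \eqref{diag}.

Now let $M=0$. For $n\ge1$, apply the same estimates to
$Q_n(\Psi'-\Psi_1-U_{\rm D}S\Psi)$, whose initial value is $O(\ep^2\ell)$.
Sources coming from sectors $n'\ge1$ are covered by \eqref{second}. The source
$W_{\rm d}(Q_0\Psi'-\Psi_{\rm D})$ contributes $O(\eta^3)$. The source
$\ep^2\cR Q_0\Psi'$ contributes
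$O(\ep^2\ell\tau^{1/2})=O(\ep^{1/2}\ell\eta)$. So these vectors have
$\|\cdot\|_*$ norm at most $C_n\eta'$. In particular $d_n\le C_n\eta'$ for
$n\ge2$.

To control all higher sectors at once, choose $n_0$ to exceed the maximal
degree in $H'$ by at least $2$. The derivative of $\|Q_{\le n_0}\Psi'\|^2$
equals $2\operatorname{Im}\langle Q_{\le n_0}\Psi',H'Q_{>n_0}\Psi'\rangle$. It
involves only the sectors $2\le n\le2n_0$, and only monomials that contain an
annihilation operator. By Lemma~\ref{flux}(a), its time integral is
$O(\eta\,\eta'^2)$. The total norm is conserved up to a negligible error, so
$\|Q_{>n_0}\Psi'\|\le C\eta'$. We have shown that
\[
\Psi'=\Psi_{\rm D}+\Psi_1+U_{\rm D}S\Psi+O(\eta').
\]
Applying $J^*$ and using \eqref{Sbound} gives \eqref{rad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{darwin}]
We may assume that $|t|\le\ep^{-2}$ and, by convexity, that $\varrho$ is the
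projection onto a tame unit vector $\Psi$. Take $s=t/\ep$ and
$\tau=\max(1,|s|)$. Put $\Psi_\perp=(1-Q_M)\Psi$ and $d=\|\Psi_\perp\|$.

By \eqref{diag} and unitarity, every tame unit vector $\Phi=Q_M\Phi$ satisfies
\begin{equation}\label{leak}
\|(1-Q_M)U(\pm s)\Phi\|\le C\eta .
\end{equation}
Let $\Phi=Q_MU(s)\Psi_\perp$. If $\|\Phi\|\ge\ep^2$, its normalization is
tame, and \eqref{leak} gives
$\|\Phi\|^2=\langle U(-s)\Phi,\Psi_\perp\rangle\le C\eta\|\Phi\|d$. In either
case,
\[
Q_MU(s)\Psi=U_{\rm D}(s)Q_M\Psi+O(\eta^2+\eta d),\qquad
\|(1-Q_M)U(s)\Psi\|\le d+C\eta .
\]
The partial trace has no cross terms between $Q_M$ and $1-Q_M$. The evolution
$U_{\rm D}$ factorizes into particle and field parts. The error is therefore
$O(\eta^2+d^2)$.
\end{proof}

\begin{remark}\label{dressedstates}
The dressed projection of \cite[Section 3.2]{T} satisfies
\[
P_M^\ep=Q_M+\ep[Q_M,T_\sigma]+O(\ep^2\log\sigma^{-1}),\qquad
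\|T_\sigma\|\le C\sqrt{\log\sigma^{-1}} .
\]
Each term of $T_\sigma$ is a product of a momentum, a field operator truncated
in photon number, and compactly supported functions of the infrared cutoff
Hamiltonian. Lemma~\ref{energy} holds for that Hamiltonian uniformly in
$\sigma$, so $T_\sigma$ preserves tameness.

Let $\Phi$ have bounded norm and $H\le E$, and suppose that $P_M^\ep\Phi$ is a
unit vector. Then $P_M^\ep\Phi$ is within $O(\ep^2\log\sigma^{-1})$ of a tame
vector with $d^2=O(\ep^2\log\sigma^{-1})$. The proof above gives the error
$O(\ep^2(|t|+\log\sigma^{-1}))$.
\end{remark}

\subsection{Memory carried by the recoil}

Let $N=2$ and $e_1e_2<0$. After dropping a constant, $V=v(r)$ with
$r=x_1-x_2$. The function $v$ is radial and smooth, $v(0)<0$, and $v$ vanishes
at infinity. Let $x_{\rm cm}$ be the center of mass and $m_*$ the reduced
mass. Put $P=-i(\nabla_1+\nabla_2)$ and $\hat q=-i\ep\nabla_r$.

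The operator $\He$ commutes with $P$. Its fiber at $P=0$ is the rotation
invariant operator
\[
h=\hat q\cdot\mathsf M(r)\hat q+v(r),\qquad \mathsf M=(2m_*)^{-1}+O(\ep^2),
\]
where $\mathsf M$ is real and symmetric. Each $\hat p_j$ is $\pm\hat q$ plus a
multiple of $\ep P$. Hence, on tame vectors,
\begin{equation}\label{fiber}
\He-h=O(\ep^2\kappa^2+\ep^3\kappa)\qquad\text{if }|P|\le\kappa\le1 .
\end{equation}

\begin{lemma}\label{eigen}
The operator $h$ has a tame normalized eigenvector $\phi$, with eigenvalue
$E_0$, such that $\||r|\phi\|+\||r|\hat q\phi\|\le C$. With
$\Theta=(E_0-h)/\ep$,
\begin{equation}\label{onshell}
(\hat q-i\nabla v)\phi=(1+\Theta)\hat q\phi+O(\ep^2).
\end{equation}
Let $\nu$ be the sum of the spectral measures of $\Theta$ in the three vectors
$\hat q_i\phi$. There are constants $0<\alpha_0<\alpha_1$ such that
$\nu([2\alpha_0,\alpha_1/2])\ge c$.
\end{lemma}

\begin{proof}
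Consider the sector where the third component of $r\times\hat q$ equals
$\ep\lfloor l_0/\ep\rfloor$, with $l_0>0$ small and fixed. Take a trial
function supported near a small fixed circle on which $v<v(0)/2$. It shows
that the bottom $E_0$ of the spectrum in this sector is at most $v(0)/4$.
Since $h\ge c\hat q^2+v$, the essential spectrum is nonnegative. So $E_0$ is
an eigenvalue. Its eigenvector $\phi$ is tame by the proof of
Lemma~\ref{energy}.

For bounded real Lipschitz $w$,
\[
\langle w\phi,(h-E_0)w\phi\rangle
=\ep^2\langle\phi,\nabla w\cdot\mathsf M\nabla w\,\phi\rangle .
\]
Outside a fixed ball we have $v-E_0\ge c$. Taking $w=\min(\langle r\rangle,n)$
and $n\to\infty$ gives the moment bounds. The choice of angular momentum then
implies $\|\hat q\phi\|\ge c$.

Commuting $h$ with $\hat q$ and with $r$ gives
\[
\Theta\hat q\phi=-i\nabla v\,\phi+O(\ep^2),\qquad
\Theta r\phi=im_*^{-1}\hat q\phi+O(\ep^2).
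\]
The first identity proves \eqref{onshell} and $\int\alpha^2d\nu\le C$. As
$[\hat q,\nabla v]=O(\ep)$, it also gives $\int\alpha\,d\nu=O(\ep)$. The second
identity gives $\nu([-a,a])\le C(a^2+\ep^4)$.

The total mass of $\nu$ is bounded above and below. Hence
$\int|\alpha|\,d\nu\ge c$, and then $\int_{\alpha>0}\alpha\,d\nu\ge c/3$. The
regions $\alpha<2\alpha_0$ and $\alpha>\alpha_1/2$ contribute at most
$C\alpha_0$ and $C/\alpha_1$ to the last integral. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nogo}]
Let $\tau=t/\ep$. Choose a normalized function $\xi(x_{\rm cm})$ with momentum
support $|P|\le1/(20\tau)$ and $\|x_{\rm cm}\xi\|\le C\tau$. Let $\psi$ be
$\xi\otimes\phi$ times a fixed spin vector. Put
$\rho=|\psi\rangle\langle\psi|$ and $\Psi=\psi\otimes\Omega$.

The vectors $U(s)\Psi$ are tame, and
$\frac d{ds}\|xU(s)\Psi\|\le C\ep$. Applying $\zeta(\hat p)$ and normalizing
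therefore brings both $\rho$ and $\cE_t\rho$ into $\cS(E,Ct/\ep)$, for a
suitable $E$, with a negligible change.

\emph{Step 1: an event whose probability decreases.} Assume
$C\ell\le t\le c\ep^{-2}$. Define a projection on $\cH_{\mathrm p}$ by
\[
\cO=1\big(\alpha_0\ep\le|P|\le\alpha_1\ep\big)\,
1\big(|\tau(|P|-\ep\Theta)-\pi|\le\tfrac15\big).
\]
Then $\cO\Psi_{\rm D}=0$. In $\Psi_1$ we have $|P+k|\le1/(20\tau)$. Thus only
the shell $\alpha_0\ep/2\le|k|\le2\alpha_1\ep$ contributes to $\cO\Psi_1$. On
this shell, $z^\flat=z$ and $z$ has bounded $L^2$ norm.

Let $0\le s\le2\tau$. In $\Psi_1(s)$, replace $\He$ by $h$. By \eqref{fiber}
this costs $O(\ep^6\tau^2)$. Next replace $e^{-ik\cdot x_j}$ by
$e^{-ik\cdot x_{\rm cm}}$, and use \eqref{onshell}. By Lemma~\ref{eigen} this
costs $O(\ep^3\tau)$. On the shell we obtain
$\Psi_1(s)=\tilde\Psi(s)+O(\eta^2)$, where
\[
\tilde\Psi(s;k)=i\ep^2e_*e^{-isE_0}\,e^{-ik\cdot x_{\rm cm}}\xi\otimes
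\int_0^se^{-is'(|k|-\ep\Theta)}ds'\;z(k)\cdot(1+\Theta)\hat q\phi
\]
and $e_*=e_1/m_1-e_2/m_2\ne0$. Put $\mathsf a=\|\cO\tilde\Psi(\tau)\|$.

Restrict to spectral values $\alpha\in[2\alpha_0,\alpha_1/2]$ of $\Theta$, and
to $|\tau(|k|-\ep\alpha)-\pi|\le3/20$. There $\cO$ acts as the identity, the
time integral has modulus at least $\tau/2$, and $\mu_z^2\ge c/\ep$.
Integration over directions and polarizations produces the measure $\nu$.
Thus
\begin{equation}\label{lower}
\mathsf a^2\ge c\,\ep^4\tau^2\cdot\ep^{-1}\cdot\tau^{-1}=c\,\ep^2t .
\end{equation}

Doubling the time multiplies the time integral by
$1+e^{-i\tau(|k|-\ep\Theta)}$. On $\cO\tilde\Psi$ the phase is within $1/4$ of
$\pi$. Hence $\|\cO\tilde\Psi(2\tau)\|\le\mathsf a/4$.

Let $\eta_1=\eta'+\ep\ell^{1/2}$. By \eqref{rad} and \eqref{Sbound},
\begin{equation}\label{events}
\|\cO Q_1U(\tau)\Psi\|\ge\mathsf a-C\eta_1,\qquad
\Tr(\cO\,\cE_{2t}\rho)\le(\mathsf a/4+C\eta_1)^2 .
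\end{equation}
The ratio $\eta_1/\mathsf a$ is at most
$C(\ep t^{1/2}+\ep^{1/2}\ell+(\ell/t)^{1/2})$. We choose the constants in the
range of $t$ so that this is as small as needed below.

\emph{Step 2: comparison with a semigroup.} Put $\Phi=Q_1U(\tau)\Psi$ and
$\rho_1=\Tr_\cF|\Phi\rangle\langle\Phi|$. Then $\cE_t\rho\ge\rho_1$, and
$\Tr\rho_1\le C\eta^2$ by \eqref{leak}. Up to a negligible error, $\rho_1$ has
bounded kinetic energy. Positivity of $\cE_t$ and Theorem~\ref{darwin} with
$M=0$ give
\[
\Tr(\cO\,\cE_t\cE_t\rho)\ge\Tr(\cO\,\cE_t\rho_1)
\ge\|\cO e^{-i\tau\He}\Phi\|^2-C\eta^4 .
\]
The projection $\cO$ commutes with $h$ and $P$. By \eqref{fiber}, the last
norm is at least $\|\cO\Phi\|-C\ep^4\tau$. Together with \eqref{lower} and
\eqref{events}, this yields
\[
\|\cE_t\cE_t\rho-\cE_{2t}\rho\|_1\ge\mathsf a^2/2\ge c\,\ep^2t .
\]
On the other hand,
\[
\cE_{2t}\rho-\cE_t\cE_t\rho=(\cE_{2t}-\cM^2)\rho+\cM(\cM-\cE_t)\rho
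+(\cM-\cE_t)\cE_t\rho .
\]
Up to a negligible error, its norm is at most four times the supremum in (b).
This proves (b). Since $\Tr(\cO\,\cU_t^{\rm eff}\rho)=0$, the first inequality
in \eqref{events} also proves (a) for $t\ge C\ell$.

\emph{Step 3: the logarithm.} Let $1\le t\le C\ell$, and consider the shell
$\ep^{3/4}\le|k|\le\ep^{1/2}$. On it, $\mu^\flat$ agrees with
$\mu^\flat(1-\chi(\omega/\ep^{3/4}))$. By \eqref{dyadic}, this profile has
$[\,\cdot\,]\le C\ep^{-3/8}$. Lemma~\ref{flux} shows that $\Psi_1(\tau)$ has
norm $O(\ep^{9/8}t^{1/2})$ on the shell. Also $\eta'=o(\ep)$.

Use \eqref{rad}, \eqref{fiber} and the moment bounds of Lemma~\ref{eigen}. Up
to an error $o(\ep)$, the one-photon part of $U(\tau)\Psi$ on the shell is
\[
-\ep e_*e^{-i\tau E_0}\,e^{-ik\cdot x_{\rm cm}}\xi\otimes
\big(e^{-i\tau(|k|-\ep\Theta)}-1\big)z(k)\cdot\hat q\phi .
\]
Its squared norm is a positive constant times
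\[
\ep^2\int d\nu(\alpha)\int_{\ep^{3/4}}^{\ep^{1/2}}
\mu_z^2\big(1-\cos\tau(\omega-\ep\alpha)\big)\,d\omega\ \ge\ c\,\ep^2\ell .
\]
Here the cosine term is $O(\ep^{1/4})$, by an integration by parts. By
conservation of total momentum, the event $|P|\ge\ep^{3/4}/2$ has probability
at least $c\ep^2\ell$ in $\cE_t\rho$. Its probability in
$\cU_t^{\rm eff}\rho$ is zero. This completes the proof of (a).
\end{proof}

\subsection{Master equations for localized states}

We return to arbitrary $N$ and fix the parameters of Theorem~\ref{master}. Put
\[
R_0=\ep^{-3+\delta},\qquad R_1=\ep^{-3+2\gamma},\qquad \tau_0=4R_1,\qquad
T=\ep^{-3+\gamma}.
\]
Let $\theta(x)$ be a fixed smooth function of $x/R_1$ that equals $1$ for
$|x|\le R_1/2$ and vanishes for $|x|\ge R_1$. Set
\[
G_{\rm c}(k)=\theta\,G(k)\,\zeta(\hat p),\qquad
H_{\rm c}=K^\zeta+\Hf+W_{\rm c},
\]
where $W_{\rm c}$ is $W_{\rm d}$ with $G$ replaced by $G_{\rm c}$. We also
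write $\cL_0=-i[K^\zeta,\cdot\,]$ and $\cU_s=e^{s\cL_0}$.

With $G(k,s)=e^{is(K^\zeta+|k|)}G_{\rm c}(k)e^{-isK^\zeta}$, define
\[
F(k)=\int_0^TG(k,s)\,ds,\qquad
Z=-\int dk\int_0^Tds\int_0^sds'\,G(k,s)^*G(k,s').
\]
The generator in Theorem~\ref{master}(b) is
\begin{equation}\label{lindblad}
\cL'=\cL_0+\mathcal D,\qquad
\mathcal D\rho=\frac1T\Big(\int F(k)\rho F(k)^*dk+Z\rho+\rho Z^*\Big).
\end{equation}
It has Lindblad form because $Z+Z^*=-\int F(k)^*F(k)\,dk$.

\begin{proof}[Proof of Theorem~\ref{master}]
By convexity it suffices to treat $\rho=|\psi\rangle\langle\psi|$. Let
$\tau=R_0/\ep$.

\emph{Step 1: localization.} Multiply $\psi$ by $\vartheta(x/R_0)$, where
$\vartheta$ is a Schwartz function with $|\vartheta|\le1$, $\vartheta(0)=1$
and compactly supported Fourier transform. This changes $\psi$ by at most
$C\|x\psi\|/R_0$, which accounts for the term $\ep^{3-\delta}R$ in the
theorem. The new vector, again called $\psi$, is tame. It is negligible on
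$|x|\ge R_1/8$. Put $\Psi(s)=U(s)(\psi\otimes\Omega)$.

Choose smooth functions $\theta_1,\theta_2,\dots$ of $x/R_1$ that vanish for
$|x|\le R_1/8$. Require $\theta_1=1$ for $|x|\ge R_1/4$, and $\theta_{n+1}=1$
on the support of $\theta_n$. All fixed moments of $D$ in $\theta_n\Psi(s)$
are bounded. For every $a>0$, up to a negligible error,
\[
\|[H,\theta_n]\Psi\|\le C\ep R_1^{-1}\|D\theta_{n+1}\Psi\|
\le C\ep^{1-a}R_1^{-1}\|\theta_{n+1}\Psi\| .
\]
Hence
$\|\theta_n\Psi\|_{L^\infty_s}\le
C\ep^{\delta-2\gamma-a}\|\theta_{n+1}\Psi\|_{L_s^\infty}$.
Taking $a<\delta-2\gamma$ and iterating shows that $\theta_1\Psi(s)$ is
negligible. By interpolation, so is $D^d\theta_1\Psi(s)$ for fixed $d$.
Elements of $\cA$ are differential operators in $x$. It follows that
$(W_{\rm d}-W_{\rm c})\Psi'$ is negligible, where $\Psi'=J\Psi$. The same is
true of $(K-K^\zeta)\Psi'$ by \eqref{tame}.

\emph{Step 2: reduction to $H_{\rm c}$.} Let
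$\Psi_{\rm c}(s)=e^{-isH_{\rm c}}(\psi\otimes\Omega)$. The proof of
Lemma~\ref{energy}, with $D=\Hf+c_1$, bounds every fixed moment of $\Hf$ in
$\Psi_{\rm c}(s)$. So the proof of Proposition~\ref{local} applies, using case
(ii) of Lemma~\ref{flux}. It gives \eqref{loc1} for $\Psi_{\rm c}$ with
$\mathsf n=0$. For $\Psi'$ we have $\mathsf n\le C\ep\ell^{1/2}$.

Differentiate $\|\Psi'-\Psi_{\rm c}\|^2$. Up to negligible errors, the
derivative is bounded by
\[
2\,|\langle\Psi_{\rm c},(\ep^2\cR+\ep^4X_1)\Psi'\rangle| .
\]
If a monomial of $\cR$ contains a creation operator, move that operator onto
$\Psi_{\rm c}$. Otherwise the monomial contains an annihilation operator
acting on $\Psi'$. In both cases \eqref{loc1} and \eqref{tame} apply. For
$s\le\tau$ we get
\[
\|\Psi'-\Psi_{\rm c}\|^2\le
C\ep^2\ell+C\ep^2\tau^{1/2}\big(\ep\ell^{1/2}+\ep^2\ell\tau^{1/2}\big)
+C\ep^4\tau\le C\ep^\delta\ell .
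\]
Since $\|\Psi-\Psi'\|\le C\ep^{1/2}$, we conclude that
\begin{equation}\label{reduction}
\|\Psi(s)-\Psi_{\rm c}(s)\|\le C\ep^\gamma .
\end{equation}

\emph{Step 3: a model with finite memory.} Enlarge $\cF$ to the Fock space
over $\mathfrak h$, and extend $\Hf$ as $d\Gamma(-i\partial_y)$. The added
modes stay in the vacuum under $H_{\rm c}$.

In $W_{\rm c}$, replace $\check\mu^\flat$ by $\check\mu^\flat1_{|y|\le R_1}$.
The discarded part has negligible $L^2$ norm by \eqref{dyadic}, since
$2\gamma<1$. Because of the cutoff $\theta$, the resulting interaction
$\tilde W$ involves only photons in the window $I=\{|y|\le2R_1\}$. Let
$\cN_I$ count these photons. For a large fixed $n_1$, put
\[
\Pi=1(\cN_I\le n_1),\qquad W^\sharp=\Pi\tilde W\Pi,\qquad
H^\sharp=K^\zeta+\Hf+W^\sharp .
\]
The operator $W^\sharp$ is bounded. It is a sum of terms $a^*(g_j)Y$ and their
adjoints, with $\|Y\|\le C\ep^2$ and profiles satisfying
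$[\mu]\le C\ep^{-1/2}$.

Consider an arbitrary initial unit vector with at most $n_1$ photons, and its
Dyson series in $W^\sharp$ on $[0,\tau']$, where $\tau'=\tau_0$ or $\tau'=T$.
Apply Lemma~\ref{flux}, case (i), in each of the finitely many sectors of a
given term. Inductively, the sum of the $\|\cdot\|_*$ norms of the sectors of
the $n$th term is at most
\begin{equation}\label{dyson}
C_n(\ep^3\tau')^{n/2}.
\end{equation}
The remainder after order $n$ is at most $\tau'\|W^\sharp\|$ times this
quantity. Since $\ep^3\tau'\le\ep^\gamma$, we may expand to a higher fixed
order. This shows that the sum of all terms of order at least $n$ also obeys
\eqref{dyson}.

Suppose that initially there are no photons to the left of $I$ and at most
$n_1$ photons in $I$. Both properties persist. Photons to the right of $I$
never interact again and act as spectators. Every photon in $I$ leaves it
within the time $\tau_0$.

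Let $\Psi^\sharp(s)=e^{-isH^\sharp}(\psi\otimes\Omega)$. Expand this vector in
a Dyson series from the time $\max(0,s-\tau_0)$. Only terms of order at least
$n_1$ can have $n_1$ photons in $I$ at time $s$. By \eqref{dyson},
\[
\|1(\cN_I=n_1)\Psi^\sharp(s)\|\le C_{n_1}\ep^{\gamma n_1}.
\]
Thus $(\tilde W-W^\sharp)\Psi^\sharp$ is negligible. The operator $W^\sharp$
is bounded and changes $\cN$ by one, so
$\|(\cN+1)^{1/2}\Psi^\sharp(s)\|\le1+Cs$. Hence
$(W_{\rm c}-\tilde W)\Psi^\sharp$ is negligible as well. By Duhamel's formula,
so is $\Psi_{\rm c}-\Psi^\sharp$.

Let $\mathcal X$ be the trace class on $\cH_{\mathrm p}$ tensored with the
states of at most $n_1$ photons in $I$. Given an element of $\mathcal X$, add
the vacuum outside $I$, evolve with $H^\sharp$, and trace out the photons to
the right of $I$. By the preceding observations, this defines a semigroup
$\cT_s$ of completely positive, trace preserving maps on $\mathcal X$. Let
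$\cT^0_s$ be the corresponding semigroup without $W^\sharp$. Let $\pi$ be the
partial trace onto the particles, and let
$\iota\rho=\rho\otimes|\Omega\rangle\langle\Omega|$. Then
\begin{equation}\label{structure}
\begin{gathered}
\pi\cT_s^0=\cU_s\pi,\qquad \cT^0_s\iota=\iota\,\cU_s,\qquad
\cT^0_{\tau_0}=\iota\,\cU_{\tau_0}\pi,\\
\|\cT_s-\cT_s^0\|\le C\ep^\gamma\qquad(0\le s\le\tau_0).
\end{gathered}
\end{equation}
The last bound follows from \eqref{dyson}. By \eqref{reduction}, it remains to
approximate $\pi\cT_s\iota$ in operator norm.

\emph{Step 4: an invariant subspace.} Consider the bounded maps $\cJ$, from
the particle trace class to $\mathcal X$, with $\pi\cJ=1$ and
$\|\cJ-\iota\|\le1$. They form a complete metric space. Put
$\Delta=\cT_{\tau_0}-\cT^0_{\tau_0}$, and consider the transformation
\[
\cJ\longmapsto\cT_{\tau_0}\cJ\,(\pi\cT_{\tau_0}\cJ)^{-1}
=(\iota\,\cU_{\tau_0}+\Delta\cJ)(\cU_{\tau_0}+\pi\Delta\cJ)^{-1}.
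\]
The map $\cU_{\tau_0}$ is an invertible isometry and
$\|\Delta\|\le C\ep^\gamma$. So this transformation maps the space into itself
and has Lipschitz constant $O(\ep^\gamma)$. Its unique fixed point $\cJ$
satisfies $\|\cJ-\iota\|\le C\ep^\gamma$. An element of the space is a fixed
point exactly when its range is invariant under $\cT_{\tau_0}$.

For $0\le s\le\tau_0$, the map $\cT_s\cJ(\pi\cT_s\cJ)^{-1}$ lies in the same
space, by \eqref{structure}. Its range is invariant under $\cT_{\tau_0}$, so
it equals $\cJ$. Therefore
\[
\cT_s\cJ=\cJ\cM_s,\qquad \cM_s:=\pi\cT_s\cJ .
\]
This holds first for $s\le\tau_0$, and then for all $s\ge0$ by the semigroup
property. Hence $\cM_s$ is a trace preserving semigroup. Differentiating at
$s=0$ identifies its bounded generator:
\[
\cL\rho=\cL_0\rho-i\pi[W^\sharp,\cJ\rho].
\]

Since $\pi(\cJ-\iota)=0$, \eqref{structure} shows that $\pi\cT_s^0$ and
$\cT^0_{\tau_0}$ annihilate $\cJ-\iota$. Use the first fact for $s\le\tau_0$.
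For $s\ge\tau_0$ use the second, together with $\|\cT_{s-\tau_0}\|\le1$. We
obtain
\begin{equation}\label{slip}
\|\cM_s-\pi\cT_s\iota\|=\|\pi\cT_s(\cJ-\iota)\|\le C\ep^{2\gamma}
\qquad(s\ge0).
\end{equation}
This proves (a), including the bound on the norm of $e^{s\cL}$.

\emph{Step 5: the Lindblad equation.} In the Dyson expansion of
$\pi\cT_s\iota$, terms of odd total order vanish by parity of the photon
number. At $s=T$ the second order term is $T\,\cU_T\mathcal D$. Here we have
restored the full profile $\mu^\flat$, at a negligible cost. By \eqref{dyson}
and \eqref{slip},
\begin{gather*}
\|T\mathcal D\|\le C\ep^\gamma,\qquad
\cU_{-T}\cM_T=1+T\mathcal D+O(\ep^{2\gamma}),\\
\|\cU_{-s}\cM_s-1\|\le C\ep^\gamma\qquad(0\le s\le T).
\end{gather*}
Let $\mathcal B=T^{-1}\int_0^T\cU_{-s}\cM_s\,ds$. Then
$\|\mathcal B-1\|\le C\ep^\gamma$. Integrating the derivative of
$\cU_{-s}\cM_s$ gives
\[
\mathcal B\cL-\cL_0\mathcal B=T^{-1}(\cU_{-T}\cM_T-1)
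=\mathcal D\mathcal B+O(\ep^{2\gamma}/T).
\]
Thus $\|\mathcal B\cL-\cL'\mathcal B\|\le C\ep^{3+\gamma}$. Both semigroups
are uniformly bounded, so Duhamel's formula yields
\[
\|e^{s\cL}-e^{s\cL'}\|\le C\ep^\gamma(1+\ep^3s).
\]
With $s=t/\ep$, part (b) follows from part (a).
\end{proof}

\end{document}
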